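\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TL}{\mathbb{T}_L}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ird}{\int_{\R^2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Chern-Simons-Ginzburg-Landau travelling waves]
{Travelling waves of the Chern-Simons-Ginzburg-Landau equations
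for the fractional quantum Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35C07, 35J50, 35Q55, 35Q56}
\keywords{travelling wave, Chern-Simons gauge theory, magnetoroton,
Pohozaev identity, Morse-Sard theorem}

\begin{document}

\begin{abstract}
We prove that the Zhang-Hansson-Kivelson equations for a quantum Hall fluid
have exponentially localized travelling waves.
Such waves exist for an open set of speeds of full measure below the Landau speed,
and for every sufficiently small speed.
The proof combines a penalization of the momentum with a Pohozaev identity
and the Morse-Sard theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the elliptic system
\begin{equation}\label{eq:main}
\begin{cases}
-D_1D_1\psi-D_2D_2\psi+icD_1\psi=\big(\lambda(1-|\psi|^2)+\phi\big)\psi,\\
\de_1A_2-\de_2A_1=1-|\psi|^2,\\
\de_1\phi=2\im(\bar\psi D_2\psi),\\
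\de_2\phi=-2\im(\bar\psi D_1\psi)-c(1-|\psi|^2)
\end{cases}
\quad\hbox{in }\R^2,
\end{equation}
where $\psi:\R^2\to\C$, $A:\R^2\to\R^2$, $\phi:\R^2\to\R$, $D=\n-iA$,
$c\in\R$ and $\lambda>-2$.
Its solutions are the profiles of the waves which travel with velocity $(c,0)$
in the Chern-Simons-Ginzburg-Landau model of Zhang, Hansson and Kivelson \cite{ZHK}
for the fractional quantum Hall effect, and also in Manton's model \cite{Man}
for vortex dynamics. This is explained in Section \ref{se:der}.
There we also see that the smallest phase speed of the linear waves,
called the \emph{Landau speed}, is
\[
c_*:=\sqrt{2\lambda+4}.
\]

We want to know whether localized waves exist below this speed.
The question comes from the \emph{magnetoroton}, the lowest neutral excitation of
a quantum Hall fluid \cite{GMP}.
Lee and Zhang \cite{LZ} attributed it to the vortex-antivortex configurations of
the model of \cite{ZHK}, and it is commonly pictured as a moving dipole
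whose momentum is proportional to its dipole moment (see e.g. \cite[Section II]{EO}).
To our knowledge, however, no nontrivial finite energy solution of \eqref{eq:main}
with $c\ne0$ has been shown to exist, for any value of $\lambda$.
The available results deal with static vortices at the self-dual coupling $\lambda=2$
\cite{BH,HZ,Man}, with the slow motion of vortices of the same sign near this coupling
\cite{DS}, and with vortex lattices \cite{RS}. Numerical simulations are in \cite{KS}.

If the gauge fields are removed, the first equation of \eqref{eq:main} becomes,
for $\lambda=1$,
\begin{equation}\label{eq:GP}
-\Delta\psi+ic\de_1\psi=(1-|\psi|^2)\psi,
\end{equation}
which describes the travelling waves of the Gross-Pitaevskii equation.
Jones and Roberts \cite{JR} predicted solutions for all $0<c<\sqrt2$.
In the plane, they were obtained for small $c$ in \cite{BS},
for prescribed momentum in \cite{BGS}, for almost every $c$ in \cite{BR},
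and recently for every $c$ in \cite{GLQW}.
Higher dimensions were settled in \cite{Mar} by minimizing under a Pohozaev constraint.

If instead the gauge fields are kept and the background density is removed,
one finds the Chern-Simons-Schr\"odinger system of Jackiw and Pi \cite{JP},
whose standing waves are studied by variational methods in \cite{BHS,PR},
among many other works.
In that case a Galilean boost sets any standing wave in motion.
This is of no use for \eqref{eq:main}, since the fluid is at rest at infinity.

In order to formulate the results, we write
\[
\rho=|\psi|^2,\qquad \eta=1-\rho,\qquad j=\im(\bar\psi D\psi),
\]
and we set
\[
H(\psi,A)=\int\Big(|D\psi|^2+\frac\lambda2\eta^2\Big)dx,
\qquad
\E(\psi,A)=\int\big(|D\psi|^2+\eta^2\big)dx .
\]
The functional $H$ is the energy.
By a \emph{wave with speed $c$} we mean a smooth solution $(\psi,A,\phi)$
of \eqref{eq:main} in $\R^2$ such that $0<\E(\psi,A)<\infty$.

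We prove the following two theorems.

\begin{theorem}\label{th:1}
Let $\lambda>-2$. There is an open set $\mathcal C\subset(0,c_*)$,
whose complement in $(0,c_*)$ has Lebesgue measure zero,
such that a wave with speed $c$ exists for every $c\in\mathcal C$.
Furthermore, for any wave with speed $c\in(0,c_*)$,
the functions $D\psi$, $\eta$ and $\phi$ decay exponentially, and
\[
\ird\eta\,dx=0,\qquad
c\ird x_2\,\eta\,dx=2\ird\big(|D_1\psi|^2-|D_2\psi|^2\big)dx .
\]
\end{theorem}

\begin{theorem}\label{th:2}
Let $\lambda>-2$. There are $c_0>0$ and $\Lambda_0>0$ such that,
for every $c\in(0,c_0)$, there is a wave with speed $c$ and $H\le\Lambda_0$.
If $\lambda\ge0$, the function $\psi$ of this wave vanishes somewhere.
\end{theorem}

The bound on the energy in Theorem \ref{th:2} is in contrast with \eqref{eq:GP},
where the energy of the slow vortex pairs diverges as $c\to0$.
We do not prove that $\mathcal C$ is the whole interval $(0,c_*)$;
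see Remark \ref{rem:final}.

\medskip
Waves are formally critical points of $H-cP$, where $P$ is the momentum,
and the main difficulty is to bound $H$ at a mountain pass level.
For \eqref{eq:GP} a Pohozaev identity shows that the action equals
$2\|\de_2\psi\|_2^2$, a fact on which \cite{GLQW} relies.
Here dilations do not preserve the second equation of \eqref{eq:main},
and the same identity contains the further term $-\int\phi\eta$, which has no evident sign.
The usual remedy is the monotonicity trick of Struwe \cite{Str}, as in \cite{BR}.
By itself it gives neither an open set of speeds nor all small speeds.

We proceed differently. We work on large tori, as in \cite{BGS},
and replace $-cP$ by a convex function of $P$ which penalizes large momenta.
The new functional satisfies the Palais-Smale condition,
but its mountain pass points may have the wrong speed.
As the torus grows they split into finitely many waves,
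and the Pohozaev identity for area preserving dilations shows that no momentum is lost
if the limit speed is not zero.
It follows that, when the speed is wrong, the limit level lies in a set of
critical values which does not depend on $c$.
This set has measure zero, by a Lyapunov-Schmidt reduction and the Morse-Sard theorem
(a classical combination, see \cite{FNSS}).
On the other hand the level is a Lipschitz function of the parameters whose growth
we know, and the comparison of these two facts gives both theorems.

\medskip
The plan of the paper is the following.
Section \ref{se:der} relates \eqref{eq:main} to the physical models.
In Section \ref{se:vs} we prove the decay estimates and the Pohozaev identity,
and we set up the penalized problem.
Section \ref{se:p1} contains the result on critical values and the proof of
Theorem \ref{th:1}. Theorem \ref{th:2} is proved in Section \ref{se:p2}.

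\section{Derivation of the equations}\label{se:der}

In the model of \cite{ZHK} with a contact interaction,
the electrons are described by a complex field $\Psi$ coupled to a statistical gauge field
$a=(a_0,a_1,a_2)$ and to the static potential $A^{\rm ext}$ of a constant magnetic field.
With $x_0=t$, $A=a+A^{\rm ext}$ and $D_\alpha=\de_\alpha-iA_\alpha$,
the Lagrangian density is
\[
\re(i\bar\Psi D_0\Psi)-|D_1\Psi|^2-|D_2\Psi|^2-\frac g2(\bar\rho-|\Psi|^2)^2
+\frac\kappa2\varepsilon^{\alpha\beta\gamma}a_\alpha\de_\beta a_\gamma .
\]
Here $\bar\rho>0$ is the background density and $\kappa>0$ is the Chern-Simons coupling.
The quantum Hall state corresponds to $\curl A^{\rm ext}=\bar\rho/\kappa$,
where $\curl A=\de_1A_2-\de_2A_1$.
Rescaling $t$, $x$ and the fields, we can take $\bar\rho=\kappa=1$,
and then $g$ is replaced by $\lambda=g\kappa$. The field equations read
\begin{equation}\label{eq:ZHK}
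\begin{cases}
iD_0\Psi+D_1D_1\Psi+D_2D_2\Psi+\lambda(1-|\Psi|^2)\Psi=0,\\
\curl A=1-|\Psi|^2,\\
\de_tA_1-\de_1A_0=-2\im(\bar\Psi D_2\Psi),\\
\de_tA_2-\de_2A_0=2\im(\bar\Psi D_1\Psi).
\end{cases}
\end{equation}
The Lagrangian of \cite{Man} has an additional term $-\frac\gamma2(\curl A)^2$.
Taking $A_0-\gamma\curl A$ as a new unknown turns its field equations into
\eqref{eq:ZHK} with $\lambda+\gamma$ in place of $\lambda$ (compare \cite{HZ}).
Hence our results hold for that model too.

Suppose that all the fields depend only on $(x_1-ct,x_2)$,
call $\psi$ the profile of $\Psi$, and put $\phi=A_0+cA_1$. Then
\[
iD_0\Psi=-icD_1\psi+\phi\psi,\qquad
\de_tA_1-\de_1A_0=-\de_1\phi,\qquad
\de_tA_2-\de_2A_0=-\de_2\phi-c\curl A,
\]
so that \eqref{eq:ZHK} becomes \eqref{eq:main}.
This system is invariant under translations and under the gauge transformations
$(\psi,A,\phi)\mapsto(e^{i\chi}\psi,A+\n\chi,\phi)$.
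The rotation
\begin{equation}\label{eq:rot}
(\psi,A,\phi)\longmapsto\big(\psi(-x),-A(-x),\phi(-x)\big)
\end{equation}
preserves $H$ and changes $c$ into $-c$.

The linearization of \eqref{eq:ZHK} at $\Psi=1$, $A=0$ has the dispersion relation
\[
\omega^2=|\xi|^4+2\lambda|\xi|^2+4=(|\xi|^2-2)^2+(2\lambda+4)|\xi|^2 .
\]
Thus the uniform state is linearly unstable for $\lambda<-2$,
while for $\lambda>-2$ the minimum of $|\omega|/|\xi|$ is $c_*$.

\section{Variational setting and preliminary results}\label{se:vs}

From now on $\lambda>-2$ is fixed, and all the constants may depend on it.
We write $\langle z,w\rangle=\re(\bar zw)$ and $\n^\perp=(-\de_2,\de_1)$,
and we sum over repeated indices.
The letter $\Omega$ stands for $\R^2$ or for a torus $\TL=\R^2/L\Z^2$.
On a torus the fields $\psi$, $A$, $\phi$ are all periodic.
We define
\[
P(\psi,A)=\int_\Omega(j_1+A_1)\,dx,\qquad
\Pi(\psi,A)=2\int_\Omega\big(|D_1\psi|^2-|D_2\psi|^2\big)dx .
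\]
In $\R^2$ the momentum $P$ is computed in the gauge described before Lemma \ref{le:poh}.

We begin with two coercivity estimates.
The first is the usual Bogomol'nyi argument (see e.g. \cite{BH}),
and rests on the identity
\begin{equation}\label{eq:curlj}
\curl j=2\im(\overline{D_1\psi}\,D_2\psi)-\rho\curl A .
\end{equation}

\begin{lemma}\label{le:bog}
There is $\delta_0>0$ such that $H\ge\delta_0\E$ for all $L$ and all
$\psi,A\in H^1(\TL)$ with $\curl A=\eta$.
\end{lemma}

\begin{proof}
Since $\int\eta=0$, we have $\int\rho\eta=-\int\eta^2$.
Integrating \eqref{eq:curlj} we get $\int\eta^2\le\int|D\psi|^2$,
and the claim follows because $\lambda>-2$.
\end{proof}

The second concerns the quadratic form
\[
q_c(u,v)=\int_\Omega\big(|\n u|^2+|v|^2+2\lambda u^2-2cuv_1\big)dx .
\]
We will use that, as an integration by parts shows,
\begin{equation}\label{eq:divfree}
\int_\Omega W_1\curl W\,dx=0
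\quad\hbox{if } W\in H^1(\Omega;\R^2)\hbox{ and }\dv W=0 .
\end{equation}

\begin{lemma}\label{le:q}
Let $|c|<c_*$. There are $\delta,C>0$ such that, if $u\in H^1(\Omega;\R)$,
$v\in L^2(\Omega;\R^2)$ and $r:=\curl v-2u\in L^2(\Omega)$, then
\[
q_c(u,v)\ge\delta\big(\|u\|_{H^1}^2+\|v\|_2^2\big)-C\|r\|_2^2 .
\]
\end{lemma}

\begin{proof}
Split $v=v'+v''$ orthogonally, with $\curl v'=0$ and $\dv v''=0$.
By \eqref{eq:divfree}, $|2\int uv_1''|\le\|r\|_2\|v\|_2$. Moreover
\[
4\|u\|_2^2=2\int_\Omega u(\curl v''-r)\,dx
\le\|\n u\|_2^2+\|v''\|_2^2+2\|r\|_2\|u\|_2 .
\]
For $t\in(0,1)$ we also have
$2c\int uv_1'\le t\|v'\|_2^2+t^{-1}c^2\|u\|_2^2$. Therefore
\[
q_c(u,v)\ge(1-t)\big(\|\n u\|_2^2+\|v\|_2^2\big)
+\Big(4t+2\lambda-\frac{c^2}{t}\Big)\|u\|_2^2
-C\|r\|_2\big(\|u\|_2+\|v\|_2\big).
\]
It suffices to take $t$ close to $1$ and to use the Young inequality.
\end{proof}

The next result says that a solution of bounded energy is concentrated
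near finitely many points.

\begin{proposition}\label{pr:decay}
Let $\Lambda>0$ and $0<b<c_*$. There are positive constants
$L_0$, $N$, $C$, $\nu$, $\varepsilon$ with the following property.
Let $(\psi,A,\phi)$ be a smooth solution of \eqref{eq:main} in $\R^2$,
or in $\TL$ with $L\ge L_0$, such that $|c|\le b$ and $0<\E\le\Lambda$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\psi$, $\phi$, the covariant derivatives of $\psi$ and the derivatives of $\phi$
are bounded by constants which depend only on $\Lambda$, $b$ and the order of derivation;
\item there is a set $Z\subset\Omega$ with $1\le\#Z\le N$ such that
$\int_{B_1(z)}(|D\psi|^2+\eta^2)\,dx\ge\varepsilon$ for all $z\in Z$, and
\begin{equation}\label{eq:decay}
|D\psi(x)|+|\eta(x)|+|\phi(x)|\le Ce^{-\nu\dist(x,Z)}\quad\hbox{for all }x\in\Omega .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1}: proof of (i).\\
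Since $\|\eta\|_2^2\le\Lambda$, there is $R=R(\Lambda)\ge2$ such that
$\int_{B_R(y)}\rho\ge1$ for all $y$. Take $L_0=10R$ and let $B=B_{2R}(y)$.
By the diamagnetic inequality $|\psi|$ is bounded in $H^1(B)$,
hence in $L^q(B)$ for every $q<\infty$.
We choose on $B$ the gauge in which $A=\n^\perp\chi$,
where $\Delta\chi=\eta$ in $B$ and $\chi=0$ on $\de B$.
Then $A$ is bounded in every $W^{1,q}(B)$, and $\psi$ is bounded in $H^1(B)$.
The last two equations of \eqref{eq:main} bound $\n\phi$ in $L^{3/2}(B)$,
and hence they bound $\phi-\phi_B$ in $L^6(B)$, where $\phi_B$ is the mean of $\phi$.
Let $\zeta\in C_0^\infty(B)$ be a cut-off function equal to $1$ on $B_R(y)$.
Testing the first equation with $\zeta^2\psi$ we find $|\int\zeta^2\phi\rho|\le C$,
and so $|\phi_B|\le C$.
Now $\Delta\psi$ is bounded in $L^2(B)$. Repeated use of the interior elliptic estimates
bounds $\psi$, $A$ and $\phi$ in $C^k(B_R(y))$ for every $k$.

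\smallskip\noindent
{\bf Step 2}: the equations far from $Z$.\\
Let $\varepsilon>0$, and let $Z$ be a maximal set of points $z$,
at mutual distances at least $2$, such that
$\int_{B_1(z)}(|D\psi|^2+\eta^2)\ge\varepsilon$. Then $\#Z\le\Lambda/\varepsilon$.
Put $d(x)=\dist(x,Z)$, with $d=\infty$ if $Z$ is empty.
By Step 1 and interpolation, $\eta$, $D\psi$ and $D_kD_k\psi$ are $o_\varepsilon(1)$
on $\{d\ge2\}$, where $o_\varepsilon(1)$ tends to zero uniformly as $\varepsilon\to0$.
By \eqref{eq:main} the same holds for $\phi$ and $\n\phi$.
On this set we define $u=|\psi|-1$, $v=j/\rho$ and $w=(u,\phi)$.
Locally $\psi=|\psi|e^{i\vartheta}$ and $v=\n\vartheta-A$, so \eqref{eq:main} gives
\begin{equation}\label{eq:hydro}
-\Delta u+(|v|^2-cv_1)|\psi|=(\lambda\eta+\phi)|\psi|,\qquad
\curl v=-\eta,\qquad
2\rho v=\n^\perp\phi-c\eta e_1 .
\end{equation}
We insert the third relation in the first one, and we also take its curl.
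The result is
\begin{equation}\label{eq:lin}
|\mathcal L_cw|\le C\big(|w|+|\n w|\big)^2\le o_\varepsilon(1)\big(|w|+|\n w|\big)
\quad\hbox{on }\{d\ge2\},
\end{equation}
where
\[
\mathcal L_cw=\Big(-\Delta u+(2\lambda-c^2)u+\frac c2\de_2\phi-\phi,\ \
-\Delta\phi+4u+2c\de_2u\Big).
\]
The determinant of the symbol of $\mathcal L_c$ is
\[
(|\xi|^2-2)^2+c_*^2|\xi|^2-c^2\xi_1^2\ge C^{-1}(1+|\xi|^2)^2 .
\]
Hence
\begin{equation}\label{eq:inv}
\|f\|_{H^1}\le C\|\mathcal L_cf\|_{H^{-1}}\quad\hbox{for all }f\in H^1(\Omega;\R^2),
\end{equation}
with $C$ depending only on $b$.

\smallskip\noindent
{\bf Step 3}: proof of (ii).\\
Fix $y\in\Omega$ and $\nu\in(0,1)$. Set $\beta(x)=e^{-2\nu\dist(x,y)}$ and
$m=\beta\min\{1,(d-2)_+\}$. By Step 1, $f=mw$ belongs to $H^1(\Omega)$. We have
\[
\mathcal L_cf=m\mathcal L_cw-\de_k(w\,\de_km)-\de_km\,\de_kw+O(|\n m||w|),
\qquad
|\n m|\le2\nu m+\beta\mathbf 1_{\{2\le d\le3\}} .
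\]
From \eqref{eq:lin} and \eqref{eq:inv} we obtain
\[
\|f\|_{H^1}\le C\big(\nu+o_\varepsilon(1)\big)\|f\|_{H^1}+C\|\beta\|_{L^2(\{d\le3\})} .
\]
We fix $\nu$ and $\varepsilon$ so small that the first term on the right can be absorbed.
Note that $|D\psi|^2=|\n u|^2+\rho|v|^2\le C(|w|^2+|\n w|^2)$ on $\{d\ge2\}$.
If $Z$ were empty, we would get $w=0$ and $\E=0$. Thus $Z\ne\emptyset$,
and for $d(y)\ge4$ the norm of $|D\psi|+|\eta|+|\phi|$ in $L^2(B_1(y))$
is at most $Ce^{-2\nu d(y)}$.
This function is uniformly bounded and Lipschitz by Step 1, and \eqref{eq:decay} follows.
\end{proof}

Consider a wave with $|c|<c_*$. By Proposition \ref{pr:decay} and interpolation,
$u$, $v$, $\phi$ and their derivatives decay exponentially.
Let $n\in\Z$ be the degree of $\psi/|\psi|$ on large circles,
and let $\theta$ be the polar angle.
After a smooth gauge transformation we have
\begin{equation}\label{eq:gauge}
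\psi=(1+u)e^{in\theta},\qquad A=n\n\theta-v\qquad\hbox{outside a disc}.
\end{equation}
We always take waves in such a gauge. By the Stokes theorem, $\int\eta=2\pi n$.
If $n=0$, then $P$ is well defined,
and it does not depend on the choice of the gauge satisfying \eqref{eq:gauge}.

\begin{lemma}\label{le:poh}
Every wave with speed $0$ satisfies $\Pi=0$.
Every wave with speed $0<|c|<c_*$ satisfies $n=0$, $H\ge\delta_0\E$ and
\begin{equation}\label{eq:poh}
P=\ird x_2\,\eta\,dx,\qquad cP=\Pi=\ird(\lambda\eta^2+2\phi\eta)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For any smooth solution of \eqref{eq:main}, put $V=j+A$ and
\[
T_{kl}=2\langle D_k\psi,D_l\psi\rangle
-\delta_{kl}\Big(|D\psi|^2+\frac\lambda2\eta^2+\phi\eta\Big).
\]
We take the scalar product of the first equation with $2D_l\psi$.
Using $[D_1,D_2]=-i\eta$ and \eqref{eq:curlj}, we find for $l=1,2$
\[
-\de_kT_{k1}+2\eta j_2=\eta\,\de_1\phi,\qquad
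-\de_kT_{k2}-2\eta j_1+c(\curl j+\rho\eta)=\eta\,\de_2\phi .
\]
By the equations for $\phi$, these reduce to
\begin{equation}\label{eq:stress}
\de_kT_{k1}=0,\qquad \de_kT_{k2}=c(\curl j+\eta)=c\curl V .
\end{equation}
For a wave, $T$ and $j$ decay exponentially.
Integrating the second identity gives $c\int\eta=0$.
So, if $c\ne0$, we have $n=0$, and the proof of Lemma \ref{le:bog} applies.
In this case the last equation of \eqref{eq:main} gives $\int j_1=0$,
whence $P=\int A_1=\int x_2\curl A$.
Finally we multiply the identities \eqref{eq:stress} by $x_1$ and $x_2$ respectively.
We get $\int T_{11}=0$ and $\int T_{22}=-cP$, where the right hand side is $0$ if $c=0$.
Since $\int(T_{11}-T_{22})=\Pi$, the remaining claims follow.
\end{proof}

We call \emph{cluster with speed $c$} a finite nonempty family of waves with speed $c$.
The values of $H$, $\Pi$ and (if $c\ne0$) $P$ at a cluster are the sums
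of their values at its members.

\begin{proposition}\label{pr:split}
Let $(\psi_k,A_k,\phi_k)$ be smooth solutions of \eqref{eq:main} with speeds $c_k\to c$,
$|c|<c_*$, and with $0<\E\le\Lambda$.
Assume that they are all defined in $\R^2$, or that they are defined in
$\mathbb T_{L_k}$ with $L_k\to\infty$.
Then there is a cluster $\mathcal W$ with speed $c$ such that, along a subsequence,
\[
H(\psi_k,A_k)\to H(\mathcal W),\qquad \Pi(\psi_k,A_k)\to\Pi(\mathcal W).
\]
Its members are limits in $C^\infty_{\rm loc}$ of the given solutions,
up to translations and gauge transformations.
In the case of tori, if $c\ne0$ and $P(\psi_k,A_k)$ is bounded,
then also $P(\psi_k,A_k)\to P(\mathcal W)$.
\end{proposition}

\begin{proof}
Let $Z_k$ be given by Proposition \ref{pr:decay}.
Along a subsequence, $Z_k$ consists of a fixed number of groups of bounded diameter
whose mutual distances diverge.
Put the origin at a point of one group, lift the solution to $\R^2$ if necessary,
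and use the gauge $A(x)=(-x_2,x_1)\int_0^1t\,\eta(tx)\,dt$.
By Proposition \ref{pr:decay} a subsequence converges in $C^\infty_{\rm loc}(\R^2)$
to a solution with $\varepsilon\le\E\le\Lambda$.
These limits, one for each group, form $\mathcal W$.
The convergence of $H$ and $\Pi$ follows from \eqref{eq:decay}.

On a torus, \eqref{eq:stress} shows that $\int_0^{L_k}T_{11}\,dx_2$ does not depend on $x_1$,
and that $\int_0^{L_k}(T_{22}+c_kV_1)\,dx_1$ does not depend on $x_2$.
We compute these integrals on a vertical and on a horizontal circle
at distance at least $L_k/(2N)$ from $Z_k$.
There $T$ and $V-\n\vartheta=-\eta v$ are exponentially small in $L_k$,
where $\vartheta$ is the local phase of $\psi_k$.
If $d_k\in\Z$ is the degree of $\psi_k/|\psi_k|$ on the horizontal circle, we obtain
\[
c_kP(\psi_k,A_k)=\Pi(\psi_k,A_k)+2\pi c_kL_kd_k+o(1).
\]
When $c\ne0$ and the momenta are bounded, this forces $d_k=0$ for large $k$.
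Then $P(\psi_k,A_k)\to\Pi(\mathcal W)/c=P(\mathcal W)$ by \eqref{eq:poh}.
\end{proof}

We now introduce the variational problem.
A pair $(\psi,A)$ is called \emph{symmetric} if $\psi(-x_1,x_2)=\overline{\psi(x_1,x_2)}$,
$A_1$ is even in $x_1$ and $A_2$ is odd in $x_1$. Let
\[
\M_L=\Big\{(\psi,\alpha)\in H^1(\TL;\C)\times\R:\
\psi(-x_1,x_2)=\overline{\psi(x_1,x_2)},\ \int_{\TL}\eta\,dx=0\Big\}.
\]
This is a closed smooth submanifold of a Hilbert space.
To $(\psi,\alpha)\in\M_L$ we associate
\[
A=\alpha e_1+\n^\perp\Delta^{-1}\eta,
\]
where $\Delta^{-1}$ acts on functions with zero mean.
In this way $\M_L$ parametrizes the symmetric pairs with $\curl A=\eta$ and $\dv A=0$.
The functionals $H$ and $P$ are smooth on $\M_L$, and by \eqref{eq:divfree}
\[
P=\int_{\TL}\im(\bar\psi\,\de_1\psi)\,dx .
\]
For $0<c<c_*$ and $\mu>0$ we define the $C^1$ functional
\[
J_{c,\mu}=H+g_c(\mu-P),\qquad
g_c(t)=\begin{cases}t^2/2&\hbox{if }|t|\le c,\\ c|t|-c^2/2&\hbox{if }|t|\ge c.\end{cases}
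\]
Observe that
\begin{equation}\label{eq:J}
J_{c,\mu}=H-cP+c\mu-\frac{c^2}2\quad\hbox{on }\{P\le\mu-c\}.
\end{equation}
Moreover, since $H\ge0$ and $g_c(t)\ge\max\{0,c|t|-c^2/2\}$,
\begin{equation}\label{eq:bounds}
J_{c,\mu}\le c\mu-\frac{c^2}2+M
\quad\Longrightarrow\quad
H\le c\mu+M,\quad|\mu-P|\le\mu+\frac Mc .
\end{equation}

\begin{lemma}\label{le:PS}
Every critical point of $J_{c,\mu}$ on $\M_L$ gives a smooth solution of \eqref{eq:main}
in $\TL$ with speed $s=g_c'(\mu-P)\in[-c,c]$.
Moreover $J_{c,\mu}$ satisfies the Palais-Smale condition.
\end{lemma}

\begin{proof}
At a critical point, the derivative in $\alpha$ gives $\int j_1=0$,
while $\int j_2=0$ by symmetry. The derivative in $\psi$ gives
\begin{equation}\label{eq:EL}
-D_kD_k\psi+is\de_1\psi=(\lambda\eta+A_0)\psi,\qquad A_0=2\Delta^{-1}\curl j+\ell,
\end{equation}
where $\ell\in\R$ is a Lagrange multiplier.
Both sides have the symmetry of $\psi$, so the equation holds against all test functions.
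A bootstrap argument shows that the fields are smooth.
With $\phi=A_0+sA_1$, \eqref{eq:EL} is the first equation of \eqref{eq:main}.
Its scalar product with $i\psi$ gives $2\dv j+s\de_1\eta=0$.
Hence the field $(2j_2,-2j_1-s\eta)$ has zero curl and zero mean,
and its divergence is $2\curl j-s\de_2\eta=\Delta\phi$. So it equals $\n\phi$.

Along a Palais-Smale sequence, $\E$ and $P$ are bounded,
by \eqref{eq:bounds} and Lemma \ref{le:bog}.
Then $\alpha=L^{-2}(P-\int j_1)$ is bounded, $A$ is bounded in $H^1$,
and $\psi$ is bounded in $L^4$.
It follows that $\psi$ is bounded in $H^1$, $A$ in $L^\infty$,
and $\Delta^{-1}\curl j$ in $W^{1,3/2}$.
Equation \eqref{eq:EL} holds up to an error which tends to zero in $H^{-1}$,
and testing it with $\psi$ bounds $\ell$.
Thus $\Delta\psi$ is the sum of a bounded sequence in $L^2$ and of a null sequence
in $H^{-1}$, which gives compactness in $H^1$.
\end{proof}

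The next lemma shows that any momentum can be reached with bounded energy,
by pulling apart a vortex and an antivortex.

\begin{lemma}\label{le:path}
There is $K>0$ such that, for every $p>0$ and every sufficiently large $L$
(depending on $p$), there is a continuous path in $\M_L$ from $(1,0)$ to a point
$U_{p,L}$ with $P(U_{p,L})=p$, along which $H\le K$ and $-K\le P\le p$.
\end{lemma}

\begin{proof}
We first build a path of smooth symmetric pairs in $\R^2$,
equal to $(1,0)$ outside a compact set and such that $\curl A=\eta$.

Take smooth real functions $f_\pm(r)$, equal to $0$ near $r=0$ and to $1$ for $r\ge2$,
such that $h_\pm(r)=\int_0^r(1-f_\pm^2(t))\,t\,dt$ satisfies $h_\pm(2)=\pm1$.
Measuring the polar angle $\theta$ from $e_2$, set
$\psi^\pm=f_\pm e^{\pm i\theta}$ and $A^\pm=h_\pm\n\theta$. For $t\ge2$ consider
\[
\psi=\psi^+(x-te_2)\,\psi^-(x+te_2),\qquad A=A^+(x-te_2)+A^-(x+te_2).
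\]
This pair is symmetric and satisfies $\curl A=\eta$, and its energy does not depend on $t$.
For $|x|\ge2t$ it has the form $(e^{i\vartheta_t},\n\vartheta_t)$,
where $\vartheta_t$ is single valued, odd in $x_1$ and vanishes at infinity.
We apply the gauge transformation $\chi=-\zeta(|x|/t)\vartheta_t$,
where $\zeta$ is smooth, $\zeta=0$ on $[0,2]$ and $\zeta=1$ on $[3,\infty)$.
The new pair equals $(1,0)$ for $|x|\ge3t$.
Since $\int j=0$, its momentum is $\int x_2\eta=4\pi t$.

Let $(\psi^*,A^*)$ be the pair obtained for $t=2$, and let $\eta^*=1-|\psi^*|^2$.
To join it to $(1,0)$, take a nonzero radial function $\beta\ge0$ in
$C_0^\infty(\{|x|>6\})$ and set
\[
\psi^\tau=1+\tau(\psi^*-1)+\ell(\tau)\beta,\qquad\tau\in[0,1].
\]
The function $\tau\mapsto\int(|1+\tau(\psi^*-1)|^2-1)$ is convex and vanishes at $0$ and $1$.
So there is a unique $\ell(\tau)\ge0$ such that $\eta^\tau=1-|\psi^\tau|^2$ has zero integral.
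It is continuous in $\tau$, and $\ell(0)=\ell(1)=0$.
Fix an even $\gamma\in C_0^\infty(\R)$ with $\int\gamma=1$.
For $h\in C_0^\infty(\R^2)$ with zero integral, put $\tilde h(x_2)=\int_\R h\,dx_1$ and
\[
\mathcal Bh=\Big(-\gamma(x_1)\int_{-\infty}^{x_2}\tilde h(y)\,dy,\
\int_{-\infty}^{x_1}\big(h(y,x_2)-\gamma(y)\tilde h(x_2)\big)dy\Big).
\]
This field has compact support and $\curl\mathcal Bh=h$.
Then $\psi^\tau$ and $A^\tau=\tau A^*+\mathcal B(\eta^\tau-\tau\eta^*)$
give the required symmetric connection.

Along the whole path $H\le K$ and $P\ge-K$ for some $K$, and $P\to\infty$.
We stop it when $P$ first equals $p$. For large $L$ it can be regarded as a path on $\TL$.
The gauge transformation $\chi=-\Delta^{-1}\dv A$ preserves $H$, $P$ and the symmetry,
and carries the path into $\M_L$.
\end{proof}

Set $K_1=(1+c_*)K$, and assume that
\begin{equation}\label{eq:param}
0<c<c_*,\qquad cp\ge K+1,\qquad\mu\ge p+c .
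\end{equation}
For large $L$ we define
\[
m_L(c,\mu)=\inf_\gamma\max_{t\in[0,1]}J_{c,\mu}(\gamma(t)),
\]
where $\gamma$ runs over the continuous paths in $\M_L$ from $(1,0)$ to $U_{p,L}$.
This class of paths depends on $p$ and $L$, but not on $c$ and $\mu$.

\begin{proposition}\label{pr:mp}
Under \eqref{eq:param}, $m_L(c,\mu)$ is a critical value of $J_{c,\mu}$, and
\begin{equation}\label{eq:level}
c\mu-\frac{c^2}2<m_L(c,\mu)\le c\mu-\frac{c^2}2+K_1 .
\end{equation}
Let in addition $\bar\mu\ge p+c$, and suppose that there is no wave with speed $c$
and $H\le c\bar\mu+K_1$.
Then, for $L$ large and for all $\mu\in[p+c,\bar\mu]$,
every critical point at the level $m_L(c,\mu)$ satisfies
\begin{equation}\label{eq:wrong}
\E>0,\qquad|s|<c,\qquad P=\mu-s,\qquad H+\frac{s^2}2=m_L(c,\mu),
\end{equation}
where $s$ is its speed.
\end{proposition}

\begin{proof}
A tangent vector to $\M_L$ at $(1,0)$ has the form $(u+i\vartheta,\alpha)$,
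with $\int u=0$ and $\vartheta$ odd in $x_1$.
Put $v=\n\vartheta-\alpha e_1+2\n^\perp\Delta^{-1}u$, so that $\curl v=2u$ and
$\|v\|_2^2\ge\|\n\vartheta\|_2^2+L^2\alpha^2$.
The functional $H-cP$ and its derivative vanish at $(1,0)$,
and its quadratic part is $q_c(u,v)$.
By Lemma \ref{le:q} and \eqref{eq:J}, $(1,0)$ is a nondegenerate local minimum
of $J_{c,\mu}$, with value $c\mu-c^2/2$.
Formula \eqref{eq:J} holds along the path of Lemma \ref{le:path},
where $H-cP\le K_1$, and $H-cP\le-1$ at $U_{p,L}$. This proves \eqref{eq:level}.
By Lemma \ref{le:PS} and the mountain pass theorem for $C^1$ functionals on complete
manifolds (see \cite[Chapter 3]{Gh}), $m_L(c,\mu)$ is a critical value.

For $\mu\le\bar\mu$, the critical points at this level have $H\le c\bar\mu+K_1$
and momentum bounded independently of $L$, by \eqref{eq:bounds}.
If $\E=0$, then $\psi$ is a multiple of $e^{i\alpha x_1}$ and $P=\alpha L^2\in2\pi L\Z$.
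For large $L$ this implies $P=0$, which contradicts the strict inequality in \eqref{eq:level}.
If $|s|=c$ for some sequence $L\to\infty$, then Proposition \ref{pr:split} gives a cluster
with speed $c$ or $-c$ and $H\le c\bar\mu+K_1$.
Its members have positive energy by Lemma \ref{le:poh},
so each of them satisfies the same bound.
In view of \eqref{eq:rot}, this is excluded by our assumption.
Hence $|s|<c$, and the rest of \eqref{eq:wrong} follows from the definition of $g_c$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{se:p1}

In view of \eqref{eq:wrong}, we consider for $\mu>0$ the sets
\begin{align*}
\V&=\big\{H(\mathcal W):\ \mathcal W\hbox{ is a cluster with speed }0\big\},\\
\V_\mu&=\big\{H(\mathcal W)+s^2/2:\ \mathcal W\hbox{ is a cluster with speed }s,\
0<|s|<c_*,\ P(\mathcal W)=\mu-s\big\}.
\end{align*}
We are going to prove that they have measure zero.

Let $\mathcal H=H^1(\R^2;\C)\times H^1(\R^2;\R^2)$ and $\X_0=(1,0)+\mathcal H$.
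For $n\in\Z\setminus\{0\}$, let $\X_n$ be the translate of $\mathcal H$ by a smooth pair
which equals $(e^{in\theta},n\n\theta)$ for $|x|\ge1$.
Put $I_0=(-c_*,c_*)$, and $I_n=\{0\}$ for $n\ne0$.
By \eqref{eq:gauge} and Lemma \ref{le:poh}, a wave with speed $s$, $|s|<c_*$,
defines a point $(s,U)$ of some $I_n\times\X_n$, where $U=(\psi,A)$.

The energy $H$ is a continuous polynomial on $\X_n$.
On $\X_0$ the momentum extends to the continuous polynomial
\[
P=\ird\Big(\im\big((\bar\psi-1)\de_1\psi\big)+A_1\eta\Big)dx .
\]
The gauge transformations with $\chi\in H^2(\R^2)$ act smoothly on $\X_n$.
They preserve $H$ and, by density, $P$.
For $s\in I_n$ we write $S_s=H-sP$, which means $S_0=H$ if $n\ne0$.

\begin{lemma}\label{le:LS}
Let $(\hat s,\hat U)\in I_n\times\X_n$ be a wave.
There are a neighborhood $\mathcal O$ of $(\hat s,\hat U)$, an integer $d\ge0$
and a $C^\infty$ function $R(s,z)$ on an open subset of $I_n\times\R^d$
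such that, for every wave $(s,U)\in\mathcal O$, there is $z$ with
\[
R(s,z)=S_s(U),\qquad\de_zR(s,z)=0,
\]
and, if $n=0$, also $\de_sR(s,z)=-P(U)$.
\end{lemma}

\begin{proof}
Write $\hat U=(\hat\psi,\hat A)$, and use a hat for all the quantities of this wave.

\smallskip\noindent
{\bf Step 1}: the constraint and the gauge.\\
Define $F:\mathcal H\to L^2\times L^2$ by
\[
F(w,a)=\big(\curl a+2\langle\hat\psi,w\rangle+|w|^2,\ \
\dv a-2\langle i\hat\psi,w\rangle\big).
\]
Its first component vanishes exactly when $\hat U+(w,a)$ satisfies $\curl A=\eta$.
The operator $\mathcal K=-\Delta+2\hat\rho:H^2\to L^2$ is injective and is a compact
perturbation of $-\Delta+2$, so it is an isomorphism. We have
\[
F'(0)(\hat\psi\chi,-\n^\perp\chi)=(\mathcal K\chi,0),\qquad
F'(0)(i\hat\psi\chi,\n\chi)=(0,-\mathcal K\chi).
\]
Thus $F'(0)$ is onto, and $\mathcal N=\hat U+F^{-1}(0)$ is a smooth manifold near $\hat U$,
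with tangent space $\mathcal T=\ker F'(0)$.
By the second formula and the implicit function theorem,
every $U$ close to $\hat U$ with $\curl A=\eta$ is carried to a point of $\mathcal N$
close to $\hat U$ by a gauge transformation with $\chi\in H^2$.

For a wave $(s,U)$ with potential $\phi\in L^2$, system \eqref{eq:main} says that $U$
is a critical point on $\X_n$ of the gauge invariant functional
\begin{equation}\label{eq:lagr}
S_s+\ird\phi\,(\eta-\curl A)\,dx .
\end{equation}
Hence the corresponding point of $\mathcal N$ is critical for $S_s|_{\mathcal N}$.

\smallskip\noindent
{\bf Step 2}: the Hessian of $S_{\hat s}|_{\mathcal N}$ at $\hat U$ is a Fredholm operator.\\
This Hessian is twice the restriction to $\mathcal T$ of the quadratic part $Q$
of \eqref{eq:lagr}. With $Y=\hat Dw-ia\hat\psi$,
\begin{align*}
Q(w,a)&=\ird\Big(|Y|^2+2\lambda\langle\hat\psi,w\rangle^2
-\hat s\im(\bar w\,\de_1w)+2\hat s\,a_1\langle\hat\psi,w\rangle\Big)dx\\
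&\quad-\ird\Big(2\langle\hat D_k\hat\psi,ia_kw\rangle
+(\lambda\hat\eta+\hat\phi-\hat s\hat A_1)|w|^2\Big)dx .
\end{align*}
Let $(w,a)$ run through a sequence in $\mathcal T$ which tends weakly to zero,
with $Q(w,a)\to0$. By the Weyl criterion, it suffices to show that the convergence is strong.
We use repeatedly that the product of $w$ or $a$ with a bounded function vanishing
at infinity tends to zero in $L^2$. In particular the second line of $Q$ tends to zero.

Let $\sigma=\hat\psi/\max\{1,|\hat\psi|\}$. Then $|\sigma|\le1$, and
$\sigma-\hat\psi$, $1-|\sigma|^2$, $\hat D\sigma$ are bounded and vanish at infinity.
Write $\bar\sigma w=u+i\vartheta$ and $v=\n\vartheta-a$.
With errors $o(1)$ in $L^2$, we have
\[
\bar\sigma Y=\n u+iv+o(1),\qquad
\langle\hat\psi,w\rangle=u+o(1),\qquad
\langle i\hat\psi,w\rangle=\vartheta+o(1),
\]
and the definition of $\mathcal T$ gives
\begin{equation}\label{eq:tangent}
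\curl v=-\curl a=2u+o(1),\qquad\dv a=2\vartheta+o(1).
\end{equation}
If $\hat s\ne0$, then $n=0$ and $\sigma$ tends to $1$ at infinity.
In this case $w-(u+i\vartheta)$ is bounded in $H^1$ and tends to zero in $L^2$,
so that $\int\im(\bar w\de_1w)=2\int u\,\de_1\vartheta+o(1)$. In all cases we obtain
\[
Q(w,a)=q_{\hat s}(u,v)+\ird(1-|\sigma|^2)|Y|^2dx+o(1).
\]
By Lemma \ref{le:q}, $u\to0$ in $H^1$, $v\to0$ in $L^2$, and the last integral tends to zero.
Hence $Y\to0$ in $L^2$.
Testing the second relation in \eqref{eq:tangent} with $\vartheta$, we find
\[
\|\n\vartheta\|_2^2+2\|\vartheta\|_2^2=\ird v\cdot\n\vartheta\,dx+o(1)\to0 .
\]
So $a$, $\curl a$ and $\dv a$ tend to zero in $L^2$, that is, $a\to0$ in $H^1$.
Finally $w=\sigma(u+i\vartheta)+(1-|\sigma|^2)w$ and $\n w=Y+i\hat Aw+ia\hat\psi$
tend to zero in $L^2$.

\smallskip\noindent
{\bf Step 3}: the reduction.\\
We use a chart of $\mathcal N$ centered at $\hat U$, with coordinates $(z,y)\in\mathcal T$,
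where $z$ lies in the finite dimensional kernel of the Hessian
and $y$ lies in its orthogonal complement. The chart does not depend on $s$.
By Step 2 and the implicit function theorem, the solutions of $\de_yS_s(z,y)=0$
near $(\hat s,0,0)$ form the graph of a smooth map $y(s,z)$.
Set $R(s,z)=S_s(z,y(s,z))$. Since $\de_yS_s$ vanishes on the graph,
there we have $\de_zR=\de_zS_s$ and, if $n=0$, $\de_sR=-P$.
The conclusion now follows from Step 1.
\end{proof}

\begin{proposition}\label{pr:sard}
The sets $\V$ and $\V_\mu$, for any $\mu>0$, have Lebesgue measure zero.
\end{proposition}

\begin{proof}
Recall the Morse-Sard theorem \cite{Mo}: the critical values of a real $C^\infty$ function
on an open subset of a Euclidean space form a set of measure zero.

The spaces $I_n\times\X_n$ are separable.
Hence countably many of the neighborhoods in Lemma \ref{le:LS} cover all the waves
with speed in $(-c_*,c_*)$. Let $\mathcal R$ be the corresponding countable family
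of functions $R$. Given a cluster $\mathcal W$ with $k$ members,
choose $R_1,\dots,R_k\in\mathcal R$ and $z_1,\dots,z_k$ accordingly.
If the speed is $0$, then $H(\mathcal W)$ is a critical value of
\[
(z_1,\dots,z_k)\longmapsto\sum_{i=1}^kR_i(0,z_i).
\]
If the speed is $s\ne0$, all the members lie in $\X_0$, and we consider
\[
(s,z_1,\dots,z_k)\longmapsto\sum_{i=1}^kR_i(s,z_i)+\mu s-\frac{s^2}2 .
\]
At the point given by $\mathcal W$, the derivatives in $z_i$ vanish,
and the derivative in $s$ is $-P(\mathcal W)+\mu-s$.
So, if $P(\mathcal W)=\mu-s$, this point is critical, with value
\[
H(\mathcal W)-sP(\mathcal W)+\mu s-\frac{s^2}2=H(\mathcal W)+\frac{s^2}2 .
\]
Only countably many functions occur in this way, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The decay and the two identities are contained in Proposition \ref{pr:decay}
and Lemma \ref{le:poh}.
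Let $\Sigma$ be the set of $c\in(0,c_*)$ for which there is no wave,
and let $\mathcal C=(0,c_*)\setminus\overline\Sigma$.
It is enough to prove that, for any $0<a<b<c_*$,
the closure $\Sigma_{a,b}$ of $\Sigma\cap[a,b]$ has measure zero.

Take $p=(K+1)/a$ and $\mu\ge p+b$, so that \eqref{eq:param} holds for all $c\in[a,b]$.
For $c<c'$ we have
\[
0\le g_{c'}(t)-g_c(t)\le(c'-c)|t| .
\]
By \eqref{eq:bounds} and \eqref{eq:level}, along any path on which
$J_{c,\mu}\le m_L(c,\mu)+1$ we have $|\mu-P|\le\mu+C_a$, where $C_a=(K_1+1)/a$. Therefore
\[
0\le m_L(c',\mu)-m_L(c,\mu)\le(\mu+C_a)(c'-c)\quad\hbox{for }a\le c<c'\le b .
\]
By the Arzel\`a-Ascoli theorem, there is a sequence $L_l\to\infty$ such that
$m_{L_l}(\cdot,\mu)$ converges uniformly on $[a,b]$ to a function $m$,
which has Lipschitz constant at most $\mu+C_a$. From \eqref{eq:level},
\begin{equation}\label{eq:growth}
m(b)-m(a)\ge\mu(b-a)-\frac{b^2}2-K_1 .
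\end{equation}

We claim that
\begin{equation}\label{eq:claim}
m(\Sigma_{a,b})\subset\V\cup\V_\mu .
\end{equation}
Let $c_k\in\Sigma\cap[a,b]$ and $c_k\to c$.
For each $k$ we apply Proposition \ref{pr:mp} with $c_k$, with $\bar\mu=\mu$,
and with $L=L_{l_k}$, where $l_k\ge k$ is large enough.
We obtain solutions on growing tori whose speeds $s_k$, momenta $P_k$ and energies $H_k$ satisfy
\[
|s_k|<b,\qquad P_k=\mu-s_k,\qquad H_k+\frac{s_k^2}2\to m(c).
\]
They have $\E>0$, and $\E$ is bounded by Lemma \ref{le:bog}.
We may assume that $s_k\to s$.
Proposition \ref{pr:split} gives a cluster $\mathcal W$ with speed $s$
such that $m(c)=H(\mathcal W)+s^2/2$ and, if $s\ne0$, $P(\mathcal W)=\mu-s$.
This proves \eqref{eq:claim}.

By Proposition \ref{pr:sard}, $m(\Sigma_{a,b})$ has measure zero.
Since $m([a,b])$ contains the interval $[m(a),m(b)]$, we deduce that
\[
m(b)-m(a)\le\big|m\big([a,b]\setminus\Sigma_{a,b}\big)\big|
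\le(\mu+C_a)\big(b-a-|\Sigma_{a,b}|\big).
\]
Together with \eqref{eq:growth}, this yields
\[
\mu\,|\Sigma_{a,b}|\le C_a(b-a)+\frac{b^2}2+K_1 .
\]
Neither $\Sigma_{a,b}$ nor the right hand side depends on $\mu$.
Letting $\mu\to\infty$, we conclude that $|\Sigma_{a,b}|=0$.
\end{proof}

\section{Proof of Theorem \ref{th:2}}\label{se:p2}

For small speeds we vary $\mu$ instead of $c$, on the scale $1/c$.
Before doing so, we show that slow waves of bounded energy must have zeros.

\begin{lemma}\label{le:zeros}
Let $\lambda\ge0$ and $\Lambda>0$. If $c>0$ is small enough,
then $\psi$ vanishes somewhere for every wave with speed $c$ and $H\le\Lambda$.
\end{lemma}

\begin{proof}
Consider a wave without zeros, with speed $c\in(0,c_*)$.
We can use the gauge $\psi>0$ in the whole plane.
Then $A=-v$, $P=-\int\eta v_1$, and \eqref{eq:hydro} holds everywhere. Hence
\[
\ird\phi\eta\,dx=-\ird\phi\curl v\,dx=\ird v\cdot\n^\perp\phi\,dx
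=2\ird\rho|v|^2dx-cP .
\]
Combining this with \eqref{eq:poh}, we get
\begin{equation}\label{eq:novortex}
\ird\big(\lambda\eta^2+4\rho|v|^2\big)dx=3\Pi .
\end{equation}

Suppose that there is a sequence of such waves with $c\to0$ and $H\le\Lambda$.
By Lemma \ref{le:poh} we can apply Proposition \ref{pr:split},
and along a subsequence $\Pi\to\Pi(\mathcal W)=0$,
where $\mathcal W$ is a cluster with speed $0$.
By \eqref{eq:novortex}, any member of $\mathcal W$ has $j=0$ and $\lambda\eta=0$.
Its potential $\phi$ is then constant, hence zero, and so $D_kD_k\psi=0$.
Integrating by parts with the help of \eqref{eq:decay}, we find $D\psi=0$.
Thus $|\psi|$ is constant and $\E=0$, which is impossible for a wave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Put
\[
\tau_1=K+2,\qquad\tau_2=\tau_1+K_1+1,\qquad\Lambda_0=\tau_2+K_1 .
\]
Arguing by contradiction, let $c_k\to0$, with $0<c_k<\min\{1,c_*\}$,
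be speeds for which there is no wave with $H\le\Lambda_0$.
Condition \eqref{eq:param} holds for $c=c_k$, $p=(K+1)/c_k$ and $\mu=\tau/c_k$,
whenever $\tau\in[\tau_1,\tau_2]$.
Choose $L_k\ge k$ so large that the second part of Proposition \ref{pr:mp} applies
with $\bar\mu=\tau_2/c_k$, and define
\[
M_k(\tau)=m_{L_k}(c_k,\tau/c_k),\qquad\tau\in[\tau_1,\tau_2].
\]
Since $|g_{c_k}'|\le c_k$, the functions $M_k$ have Lipschitz constant at most $1$.
By \eqref{eq:level}, a subsequence converges uniformly to a continuous function $M$
such that $\tau\le M(\tau)\le\tau+K_1$. In particular
\[
M(\tau_2)-M(\tau_1)\ge1 .
\]

Fix $\tau\in[\tau_1,\tau_2]$. By \eqref{eq:wrong}, there are solutions on $\mathbb T_{L_k}$
with $\E>0$, whose speeds tend to $0$ and whose energies tend to $M(\tau)$.
Lemma \ref{le:bog} and Proposition \ref{pr:split} show that $M(\tau)\in\V$.
Since $\tau$ is arbitrary, $\V$ contains an interval of length $1$,
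against Proposition \ref{pr:sard}.

This proves the existence part.
The statement on the zeros follows from Lemma \ref{le:zeros}, after decreasing $c_0$.
\end{proof}

\begin{remark}\label{rem:final}
By Theorems \ref{th:1} and \ref{th:2}, the speeds in $(0,c_*)$ without a wave
are contained in a relatively closed set of measure zero which stays away from $0$.
We do not know whether any such speed exists.
If $c$ is one of them, Proposition \ref{pr:split} shows that the energy of the waves
with speed $c'$ must diverge as $c'\to c$.\\
For $c>c_*$ the form $q_c$ is indefinite on $\{\curl v=2u\}$,
so the mountain pass geometry is lost. We make no claim for $c\ge c_*$.
Finally, the slow waves of Theorem \ref{th:2} have degree zero at infinity and,
for $\lambda\ge0$, have zeros, but we have not shown that they consist of exactly
one vortex and one antivortex.
\end{remark}

\end{document}
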